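\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Maximum symmetry of graphs in the 3-sphere: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_g$ be the largest order of a finite subgroup of $O(4)$ acting faithfully on a connected graph $\Gamma\subset S^3$ of genus $g>1$ without free edges. Wang, Wang, Zhang and Zimmermann solved the corresponding problem for $SO(4)$. They found $M_g$ when $g$ is a square or one of fourteen other numbers, and conjectured the remaining values. We determine $M_g$ for all $g$. For the remaining $g$ it equals $8(g-1)$, with the single exception $M_8=60$, and the conjecture holds only for $g=8$ and $g=10$.

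For every $g$ we also classify the abstract graphs, the spatial graphs and the actions that realize $M_g$.
\end{abstract}

\noindent{\bf Keywords } spatial graph, finite group action, maximum order, reflection group

\tableofcontents

\section{Introduction}

This paper is about finite symmetry groups of graphs in $S^3$, with no assumption on orientations. By a \emph{graph} we mean a finite connected graph $\Gamma\subset S^3$ with smooth edges, without vertices of degree one, and whose genus $g$ (the rank of $\pi_1(\Gamma)$) is at least $2$. Loops and multiple edges are allowed. Points of degree two are not counted as vertices.

A smooth action of a finite group on $S^3$ is conjugate to an orthogonal one \cite{DL}. So we define an \emph{action of genus $g$} to be a pair $(G,\Gamma)$, where $\Gamma$ is a graph of genus $g$ and $G\subset O(4)$ is a finite group that preserves $\Gamma$ and acts faithfully on it. The action is \emph{reversing} if $G\not\subset SO(4)$. Let $m_g$ and $M_g^-$ be the largest values of $|G|$ among the orientation-preserving and the reversing actions of genus $g$, and put $M_g=\max(m_g,M_g^-)$. Subdividing the edges that $G$ reverses turns $\Gamma$ into a minimal graph in the sense of \cite{WWZZ2}, so $m_g$ and $M_g$ are the numbers defined there.

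Wang, Wang, Zhang and Zimmermann \cite{WWZZ2} determined $m_g$ and classified the graphs realizing it, building on their work \cite{WWZZ1} on surfaces. They also took up $M_g$. If faithfulness on $\Gamma$ is dropped, the maximum order follows from the work of Wang, Wang and Zhang \cite{WWZ}. For most $g$ it is $8(g+1)$, but the extremal graph then lies in the mirror of a reflection of $G$. In this way \cite[Theorem 5.3]{WWZZ2} gives $M_g$ for the squares and for fourteen other values of $g$, and gives $4(g+1)\le M_g<8(g+1)$ for the rest. For these remaining $g$, \cite[Conjecture 1.3]{WWZZ2} predicts that $M_g=4(g+1)$ if $g$ is prime, and otherwise that $M_g=4(p+1)(q+1)$, where $g=pq$ and $p$ is the least prime factor of $g$.

Our first result determines $M_g$ in all cases. A graph is \emph{unknotted} if its exterior is a handlebody, and \emph{knotted} otherwise.

\begin{theorem}\label{order}
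For every $g>1$, the number $M_g$ is as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline $M_g$ & $g$\\
\hline $24(g-1)$ & $3,4,5,6,11,17,97,601$\\
\hline $16(g-1)$ & $7,73$\\
\hline $40(g-1)/3$ & $19$\\
\hline $12(g-1)$ & $2,121,241$\\
\hline $48(g-1)/5$ & $41$\\
\hline $60(g-1)/7$ & $8,29,1681$\\
\hline $8(\sqrt g+1)^2$ & $g=k^2$, $k\ne 11,41$\\
\hline $8(g-1)$ & all other $g$\\
\hline
\end{tabular}
\end{center}
We have $M_g^-=M_g$, except that $M_{121}^-=1152$ and $M_{241}^-=1920$. For every $g$, some unknotted graph realizes $M_g$.
\end{theorem}

The order $8(g-1)$ has a simple source. Take a regular $(g-1)$-gon on the equator of $S^2$, add the two poles, and suspend these $g+1$ points to a graph in $S^3$. This graph has genus $g$ and lies in no great sphere. It is preserved by the prism group of order $4(g-1)$ and by the reflection exchanging its two vertices.

\begin{corollary}\label{conj}
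The conjecture of Wang, Wang, Zhang and Zimmermann is true for $g=8$ and $g=10$, and false for every other $g$ to which it applies.
\end{corollary}

Most of the paper is devoted to finding all the extremal graphs. Following \cite{WWZZ2}, we use the letters MS for maximum symmetry, but now with respect to $M_g$. Thus $(G,\Gamma)$ is an \emph{MS action} if $|G|=M_g$. In that case the homeomorphism type of $\Gamma$ is an \emph{abstract MS graph}, and that of the pair $(S^3,\Gamma)$ is a \emph{spatial MS graph}. Two actions $(G,\Gamma)$ and $(G',\Gamma')$ are \emph{equivalent} if a homeomorphism of $S^3$ carries $\Gamma$ to $\Gamma'$ and conjugates $G$ to $G'$. They are \emph{abstractly equivalent} if a homeomorphism $\Gamma\to\Gamma'$ conjugates $G$ to $G'$. We use homeomorphisms where \cite{WWZZ2} uses diffeomorphisms, because in some of our families the tangent directions at a vertex can be varied.

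The next theorem is the counterpart of \cite[Theorem 1.2]{WWZZ2} without the hypothesis on orientations.

\begin{theorem}\label{count}
(1) The numbers of abstract MS graphs, of spatial MS graphs, and of MS actions up to equivalence are as follows. For each $g$, the first line that applies is to be used.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline $g$ & abstract & spatial & actions\\
\hline $2$ & $1$ & $1$ & $4$\\
$11$ & $3$ & $3$ & $3$\\
$17,25,41,97,601,1681$ & $2$ & $2$ & $2$\\
$121$ & $1$ & $2$ & $2$\\
$241$ & $4$ & $4$ & $4$\\
any other $g$ with $M_g>8(g-1)$ & $1$ & $1$ & $1$\\
\hline $10$ & $5$ & $6$ & $6$\\
$13$ & $4$ & $5$ & $6$\\
$31$ & $7$ & $9$ & $10$\\
$g$ even, $g-1$ a square & $4$ & $5$ & $5$\\
any other even $g$ & $1$ & $1$ & $1$\\
$g$ odd, $g-1$ a square & $7$ & $9$ & $9$\\
$g$ odd, $g-1$ twice a square & $6$ & $7$ & $7$\\
any other odd $g$ & $4$ & $5$ & $5$\\
\hline
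\end{tabular}
\end{center}

(2) Any two MS actions on the same abstract graph are abstractly equivalent, except on the graphs with two vertices of genus $13$ and $31$.

(3) Exactly three spatial MS graphs are knotted: one of genus $121$ and two of genus $241$.
\end{theorem}

The reversing MS actions are listed explicitly in Theorem \ref{list} and Proposition \ref{two}.

If a reversing action has order $8(g-1)$, its orientation-preserving subgroup has order $4(g-1)$. This is just outside the range classified in \cite{WWZZ1}, so we argue differently. The Euler characteristic restricts the vertex stabilizers. We then show that, for $g\ge3$, the reflections in an extremal reversing group form a Coxeter group of rank four, and we locate the graph in its fundamental tetrahedron. No computer calculation is needed.

Coxeter tetrahedra and their symmetries were used by Zimmermann \cite{Z2} to describe actions of order $24(g-1)$ on Heegaard splittings. The graphs in our list with $|G|>8(g-1)$, and the graph $K_{3,6}$, already occur in \cite{WWZZ2}. Suspensions of symmetric point sets occur there and in \cite{Z1}. Some other members of the list are classical; see Remark \ref{classical}.

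Section 2 recalls what we need from \cite{WWZZ2} and about reflection groups. Section 3 lists the extremal reversing actions, proves that the list is complete, and deduces the values of $M_g$. Section 4 distinguishes the graphs in the list and proves Theorem \ref{count}.

\section{Reflection groups and main results in \cite{WWZZ2}}

\subsection{The orientation-preserving case}

The following theorem is used only at the end, to compare $M_g^-$ with $m_g$ and to complete the count.

\begin{theorem}[{\cite[Theorems 1.1 and 4.4, Appendix A]{WWZZ2}}]\label{known}
(1) The number $m_g$ equals $12(g-1)$ for $g=2$, $3$, $4$, $5$, $6$, $9$, $11$, $17$, $25$, $97$, $121$, $241$, $601$; $8(g-1)$ for $g=7,49,73$; $20(g-1)/3$ for $g=16,19,361$; $6(g-1)$ for $g=21,481$; $24(g-1)/5$ for $g=41$; $30(g-1)/7$ for $g=29,841,1681$; $4(\sqrt g+1)^2$ for the other squares; and $4(g+1)$ for all other $g$.

(2) Consider orientation-preserving actions up to equivalence. One action realizes $m_{25}$, and its graph is unknotted and cubic. Two actions realize $m_{121}$; they are abstractly equivalent, and exactly one of the two graphs is knotted. Four actions realize $m_{241}$; their graphs are pairwise non-homeomorphic, and exactly two of them are knotted.
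\end{theorem}

\subsection{Chambers}

Let $G\subset O(4)$ be finite, and let $W$ be the normal subgroup generated by the reflections in $G$. Their fixed great spheres are the \emph{mirrors}. Fix a closed chamber $\C\subset S^3$ of $W$, and let $\Omega$ be its stabilizer in $G$. The chamber has \emph{walls} $F_1,\dots,F_r$, where $r$ is the rank of $W$. The corresponding reflections $s_1,\dots,s_r$ generate $W$, and we often name a wall by its reflection. The order $n_{ij}$ of $s_is_j$ is the \emph{label} of the pair $\{i,j\}$.

We use the following standard facts \cite[Chapters 1 and 2]{H}. The group $W$ is simply transitive on the chambers, so $G=W\rtimes\Omega$, and $\Omega$ contains no reflection. Every $W$-orbit meets $\C$ exactly once. For $x\in\C$ the stabilizer $W_x$ is generated by the walls through $x$, and it follows that $G_x=W_x\rtimes\Omega_x$. The subgroups generated by two sets of walls meet in the subgroup generated by their common walls.

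We write $[p,q]$ and $[p,q,p']$ for the Coxeter groups with a linear diagram and these labels. The finite groups of rank four are
$$[3,3,3],\quad [4,3,3],\quad [3,4,3],\quad [5,3,3],\quad [3^{1,1,1}],$$
of orders $120$, $384$, $1152$, $14400$, $192$; the groups $[p,3,2]$ with $p=3,4,5$, of orders $48$, $96$, $240$; and the groups $[a,2,b]$ with $a,b\ge2$, of order $4ab$. In rank four $\C$ is a tetrahedron. We call $e_{ij}=F_i\cap F_j$ its \emph{sides}, and write $v_i$ for the \emph{corner} opposite to $F_i$.

\begin{lemma}\label{chamber}
(1) A compact $W$-invariant set $\Gamma$ is connected if and only if $\Gamma\cap\C$ is connected and meets every wall.

(2) If $r\ge3$, then $\Omega$ permutes the walls faithfully and preserves the labels. In particular $|G|\le48$ if $W=[2,2]$.

(3) If $r=4$, every label-preserving permutation of the walls is induced by an isometry of $\C$ normalizing $W$. The group $\Omega$ contains no transposition.

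(4) If $r=4$, a $W$-invariant graph $\Gamma$ lies in a great sphere if and only if $\Gamma\cap\C\subset F_i$ for some $i$ with $s_i$ central in $W$.
\end{lemma}

\begin{proof}
(1) Put $\Delta=\Gamma\cap\C\cong\Gamma/W$. If $\Delta$ misses $F_i$ and $W'$ is generated by the other walls, then $W'\Delta$ is a proper open and closed subset of $\Gamma$. If $\Delta$ is connected and meets every wall, then it meets every $s_i\Delta$, so $W\Delta$ is connected.

(2) An element that fixes three independent inward normals is trivial or a reflection.

(3) The labels determine the Gram matrix of the unit inward normals, which form a basis of $\R^4$. An isometry that exchanges two basis vectors and fixes the others is a reflection.

(4) If $s_i$ is central, then $WF_i$ lies in its mirror. Conversely, a graph in a great sphere spans a $W$-invariant hyperplane, since $g>1$. Some $s_i$ reverses the normal line. This $s_i$ is the reflection in that hyperplane, and so it is central.
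\end{proof}

\subsection{Stabilizers of vertices}

Let $(G,\Gamma)$ be an action. The midpoint of an edge $e$, with respect to arc length, cuts it into two \emph{half-edges}. An element of $G$ preserving $e$ either fixes it pointwise or reverses it. So the interior points of $e$ other than its midpoint all have the same stabilizer $G_e$, which is also the stabilizer of each half-edge of $e$. In particular $G$ permutes the half-edges faithfully. There are at most $6(g-1)$ half-edges, so the maxima in the introduction exist.

For a vertex $v$ put $\kappa(v)=(\deg v-2)/|G_v|>0$. Since $\sum_v(\deg v-2)=2(g-1)$,
\begin{equation}\label{euler}
\sum_{\text{orbits of vertices}}\kappa(v)=\frac{2(g-1)}{|G|}.
\end{equation}
Thus $|G|\ge8(g-1)$ forces $\kappa(v)\le1/4$ for all $v$. The group $G_v\subset O(3)$ acts on a small sphere about $v$, and this sphere meets each half-edge at $v$ in one point.

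We use Schoenflies notation for finite subgroups of $O(3)$. A single reflection generates $C_s$. The group $C_{nv}$ is generated by two reflections whose product has order $n$, and $C_{nh}$ by a rotation of order $n$ and the reflection in the plane perpendicular to its axis. Three commuting reflections generate $D_{2h}$, and $T_h=D_{2h}\rtimes\Z_3$. The group $D_{2d}$, of order $8$, is generated by two commuting reflections and a half-turn exchanging their mirrors.

\begin{lemma}\label{local}
Let $K\subset O(3)$ be finite, and let $X\subset S^2$ be a finite invariant set with $|X|\ge3$ and $\kappa=(|X|-2)/|K|\le1/4$. Suppose that some $y\in X$ lies on at most one mirror of $K$. Then one of the following holds.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $K$ & $|X|$ & $K_y$ & $\kappa$\\
\hline $D_3,\ T,\ O,\ I$ & $3,\ 4,\ 6,\ 12$ & $C_2,\ C_3,\ C_4,\ C_5$ & $1/6$\\
$D_4,\ O$ & $4,\ 8$ & $C_2,\ C_3$ & $1/4$\\
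$T_h$ & $8$ & $C_3$ & $1/4$\\
$D_{2d}$ & $4$ & $C_2$ & $1/4$\\
$C_{3v},\ C_{3h}$ & $3$ & $C_s$ & $1/6$\\
$C_{4v},\ C_{4h},\ D_{2h},\ D_{2d}$ & $4$ & $C_s$ & $1/4$\\
$C_{2v}$ & $3$ & $C_s$ & $1/4$\\
\hline
\end{tabular}
\end{center}
In the last line $X$ consists of the orbit of $y$ and a fixed point. In the other lines $X$ is a single orbit.
\end{lemma}

\begin{proof}
We have $3\le|X|\le|K|/4+2$. So $|K|\ge4$, and no orbit in $X$ is free. The group $K_y$ is $C_s$ or a rotation group $C_n$ with $n\ge2$.

Suppose $|K_y|=2$. Then $|K|/2\le|X|$, so $(|K|,|X|)$ is $(4,3)$, $(6,3)$ or $(8,4)$. In the first case $K$ fixes a point, which forces $K=C_{2v}$. In the other two cases $X$ is one orbit. The groups of order $6$ and $8$ are
$$C_6,\ S_6,\ C_{3v},\ C_{3h},\ D_3\qquad\text{and}\qquad C_8,\ S_8,\ C_{4v},\ C_{4h},\ D_4,\ D_{2h},\ D_{2d},$$
and their point stabilizers of order two are those in the table.

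Suppose $K_y=C_n$ with $n\ge3$. If $K$ preserved a line, then $y$ would lie on it, and $K_y$ would have index at most two. A point of $X$ off the line would then have a stabilizer of order at most two. But in the cases just found no point of $X$ has stabilizer $C_n$. So $K$ is polyhedral. In $T_d$, $O_h$ and $I_h$ every rotation axis lies on at least two mirrors. Hence $K$ is $T$, $O$, $I$ or $T_h$, and $|X|$ is at most $5$, $8$, $17$ or $8$ respectively. The orbit sizes are $4,6,12$ for $T$; $6,8,12,24$ for $O$; $12,20,30,60$ for $I$; and $6,8,12,24$ for $T_h$. This leaves the listed cases.
\end{proof}

\section{Graphs in Coxeter tetrahedra provide maximum symmetry}

Let $\mu_g$ be the number in the table of Theorem \ref{order}, except that $\mu_{121}=1152$ and $\mu_{241}=1920$. We will show that $M_g^-=\mu_g$. Always $\mu_g\ge8(g-1)$, and we call $g$ \emph{generic} if equality holds. Explicitly, $g$ is generic if and only if
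$$g\ge10,\qquad g\text{ is not a square},\qquad g\notin\{11,17,19,29,41,73,97,601\}.$$

\subsection{The list of graphs}

In this subsection $W$ has rank four. If $\Delta$ is a connected union of sides of $\C$, then $W\Delta$ is connected by Lemma \ref{chamber}. At a corner $v$ we have $4/|W_v|=\sum_{e_{ij}\ni v}1/n_{ij}-1$. Counting the translates of the corners and sides of $\Delta$ shows that the genus of $W\Delta$ satisfies
\begin{equation}\label{w}
g-1=\frac{|W|}{4}\,w(\Delta),\qquad\text{where}\quad
w(\Delta)=\sum_{\text{corners }v\in\Delta}\Big(1-\sum_{e_{ij}\ni v,\ e_{ij}\not\subset\Delta}\frac1{n_{ij}}\Big).
\end{equation}
For $W=[p,q,p]$ let $\rho$ be the half-turn of $\C$ inducing the permutation $(14)(23)$, and put $W.2=W\rtimes\langle\rho\rangle$. The fixed set of $\rho$ in $\C$ is the segment joining the midpoints of $e_{14}$ and $e_{23}$. For $W=[a,2,a]$ put $W.4=W\rtimes V$, where $V$ is the Klein group of double transpositions.

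\begin{example}[Suspensions]
For a finite set $X\subset S^2$, let $\Theta(X)\subset S^3$ be the union of the great semicircles from $(0,0,0,1)$ to $(0,0,0,-1)$ through the points of $X$. It has genus $|X|-1$. If $X$ is invariant under $[p,q]$, then $\Theta(X)$ is invariant under $[p,q,2]$.

Let $X_4$, $X_6$, $X_8$, $X_{12}$, $X_{20}$ be the vertex sets of the regular polyhedra, with dual polyhedra in dual position. Let $X_{30}$ be the set of edge midpoints of the icosahedron, projected to $S^2$. Let $B_a$ consist of a regular $a$-gon on the equator and the two poles.
\end{example}

\begin{example}[One side]
Put $E_{ij}=We_{ij}$. For $W=[a,2,b]$ with $a,b\ge3$, the graph $E_{14}$ is the complete bipartite graph $K_{a,b}$.
\end{example}

\begin{example}[Four graphs for {$[p,q,p].2$}]\label{PQ}
Let $W=[p,q,p]$ and $G=W.2$. The first graph is
$$P=W(e_{12}\cup e_{23}\cup e_{34}).$$
Here $w=1$, so $|G|=8(g-1)$.

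For the other three, choose an interior point $x$ of $e_{14}$. Join it to an interior point of $e_{13}$ by an arc $\alpha$ running through the interior of $F_1$, with $\alpha\cup s_3\alpha$ smooth. Let $[x,\rho x]$ be the segment in $e_{14}$, and form
$$Q=W\big(\alpha\cup[x,\rho x]\cup\rho\alpha\big).$$
The set in brackets meets all four walls, so $Q$ is connected. We write $Q^0$ if $x$ is the midpoint of $e_{14}$, $Q^-$ if $x$ is nearer to $v_2=e_{13}\cap e_{14}$, and $Q^+$ if $x$ is nearer to $v_3$. The vertices form the orbit of $x$. In $Q^0$ they have degree $4$ and stabilizers of order $8$. In $Q^\pm$ they have degree $3$ and stabilizers of order $4$. So again $|G|=8(g-1)$, by \eqref{euler}.

Each of these three actions is well defined up to equivalence. Indeed, two choices of $\alpha$ of the same kind differ by a homeomorphism of $F_1$ that fixes its corners and commutes with $\rho$ on $e_{14}$. Extend it by the identity on $e_{23}$, and by $\rho$-equivariance on $F_4$. Then extend it over $F_2$ by coning, over $F_3$ by $\rho$-equivariance, and over $\C$ by coning from an interior fixed point of $\rho$. Finally extend it $W$-equivariantly to $S^3$.
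\end{example}

\begin{example}[Two graphs for {$[a,2,a].4$}]
Let $W=[a,2,a]$ and $G=W.4$, so that $|G|=16a^2$. Put
$$Y=W(e_{12}\cup e_{34}\cup e_{13}\cup e_{24}),\qquad Z=W(\mathrm{Fix}(\rho)\cap\C).$$
For $Y$ we have $w=2$. In the coordinates $(e^{i\theta},e^{i\phi})/\sqrt2$ on the Clifford torus, $Z$ is the grid of circles $\theta\pm\phi\in\frac{2\pi}{a}\Z$. It has $2a^2$ vertices of degree four and no double edges. Both graphs have genus $2a^2+1$.
\end{example}

\begin{theorem}\label{list}
Let $g\ge3$. Then $M_g^-=\mu_g$. Up to equivalence, the reversing actions of this order are those of Table A if $g$ is not generic, and those of Table B if $g$ is generic.
\end{theorem}

In both tables a semicolon separates different graphs.

\begin{center}
Table A: $g$ is not generic\\[4pt]
\begin{tabular}{|c|c|c|c|c|}
\hline $g$ & $\Gamma$ & $G$ & $|G|$ & vertex degrees\\
\hline $3$ & $\Theta(X_4)$ & $[3,3,2]$ & $48$ & $4$\\
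$5,\,7$ & $\Theta(X_{g+1})$ & $[4,3,2]$ & $96$ & $g+1$\\
$11,\,19,\,29$ & $\Theta(X_{g+1})$ & $[5,3,2]$ & $240$ & $g+1$\\
$6$ & $E_{12}$ & $[3,3,3]$ & $120$ & $4$\\
$11$ & $E_{14};\ E_{23}$ & $[3,3,3].2$ & $240$ & $3;\ 4$\\
$17$ & $E_{12};\ E_{34}$ & $[4,3,3]$ & $384$ & $6;\ 4$\\
$41$ & $E_{14};\ E_{23}$ & $[4,3,3]$ & $384$ & $3,4;\ 4,8$\\
$73$ & $E_{12}$ & $[3,4,3]$ & $1152$ & $8$\\
$97$ & $E_{14};\ E_{23}$ & $[3,4,3].2$ & $2304$ & $3;\ 6$\\
$601$ & $E_{12};\ E_{34}$ & $[5,3,3]$ & $14400$ & $12;\ 4$\\
$1681$ & $E_{14};\ E_{23}$ & $[5,3,3]$ & $14400$ & $3,5;\ 4,20$\\
$8$ & $E_{14}=K_{3,5}$ & $[3,2,5]$ & $60$ & $3,5$\\
$(a-1)^2$, $a\ne42$ & $E_{14}=K_{a,a}$ & $[a,2,a].2$ & $8a^2$ & $a$\\
\hline
\end{tabular}
\end{center}

\begin{center}
Table B: $g$ is generic and $|G|=8(g-1)$\\[4pt]
\begin{tabular}{|c|c|c|c|}
\hline $g$ & $\Gamma$ & $G$ & vertex degrees\\
\hline $a+1$ & $\Theta(B_a)$ & $[a,2,2]$ & $g+1$\\
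$2a+1$ & $P;\ Q^0;\ Q^+;\ Q^-$ & $[2,a,2].2$ & $a+2;\ 4;\ 3;\ 3$\\
$a^2+1$ & $P;\ Q^0;\ Q^+;\ Q^-$ & $[a,2,a].2$ & $a+2;\ 4;\ 3;\ 3$\\
$2a^2+1$ & $Y;\ Z$ & $[a,2,a].4$ & $a+2;\ 4$\\
$10$ & $E_{14}=K_{3,6}$ & $[3,2,6]$ & $3,6$\\
$13$ & $\Theta(X_6\cup X_8)$ & $[4,3,2]$ & $14$\\
$31$ & $\Theta(X_{12}\cup X_{20})$ & $[5,3,2]$ & $32$\\
$31$ & $P;\ Q^0;\ Q^+;\ Q^-$ & $[3,3,3].2$ & $8;\ 4;\ 3;\ 3$\\
\hline
\end{tabular}
\end{center}

\begin{remark}\label{classical}
For $[a,2,a]$ and $[3,3,3]$, the graph $Q^0$ is the $1$-skeleton of Coxeter's skew polyhedron $\{4,4\,|\,a\}$ and $\{6,4\,|\,3\}$ respectively \cite{Co}. The group $[a,2,a].2$ also acts on the minimal surfaces of genus $a^2+1$ of Kapouleas and Yang \cite{KY}. The first of these graphs is the product of two $a$-cycles, so the conjecture fails even for graphs without multiple edges.
\end{remark}

The genera in the tables come from the examples and from \eqref{w}; the values for a single side are worked out in Proposition \ref{sides}. By Lemma \ref{chamber}(4) no listed graph lies in a great sphere, so all the listed actions are faithful. Each has order $\mu_g$, and every $g\ge3$ occurs. Hence $M_g^-\ge\mu_g$.

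It remains to show that every extremal action is listed. \emph{Until the end of Subsection \ref{sec:other}, $(G,\Gamma)$ is a reversing action of genus $g\ge3$ with}
$$|G|=M_g^-\ge\mu_g\ge8(g-1).$$

\begin{lemma}\label{full}
The graph $\Gamma$ lies in no great sphere, and every element of $O(4)$ preserving $\Gamma$ belongs to $G$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ lies in a great sphere $S^2$. Then $G$ preserves $S^2$ and acts faithfully on it. The complement $S^2\setminus\Gamma$ consists of $g+1$ open discs. The stabilizer of each disc acts by isometries of its hyperbolic metric, and so fixes a point. Hence $G$ preserves a set $X\subset S^2$ of $g+1$ points.

If $X$ lies on a great circle, then $|G|\le4(g+1)<\mu_g$, which is false. Otherwise $\Theta(X)$ spans $\R^4$. It then carries a faithful reversing action of $G\times\Z_2$, again of genus $g$. This contradicts the maximality of $|G|$.

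So $\Gamma$ spans $\R^4$. Its stabilizer in $O(4)$ therefore permutes the half-edges faithfully, and is finite. By maximality it equals $G$.
\end{proof}

\subsection{Every edge lies on at least two mirrors}

\begin{proposition}\label{sides}
If every edge of $\Gamma$ lies on at least two mirrors, then $(G,\Gamma)$ is listed in Theorem \ref{list}.
\end{proposition}

\begin{proof}
Each edge lies on a great circle that is an intersection of mirrors. Each vertex $v$ lies on at least two such circles, so $W_v$ has rank three. If $W$ had rank three, $\Gamma$ would be a suspension with vertices $\pm v$, both fixed by $W$. The reflection exchanging them would preserve $\Gamma$, contrary to Lemma \ref{full}. So $W$ has rank four, and $\Gamma=W\Delta$ for a connected union $\Delta$ of sides of $\C$.

By Lemmas \ref{chamber}(3) and \ref{full}, $\Omega$ is the group of \emph{all} permutations preserving the labels and $\Delta$, and it contains no transposition. A $3$-cycle has the same orbits on the six sides as a copy of $\mathrm{Sym}(3)$. A $4$-cycle has the same orbits as a dihedral group of order $8$. Both of these groups contain transpositions. Hence $\Omega\subset V$.

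By \eqref{w}, the inequality $|G|\ge8(g-1)$ says that $w(\Delta)\le|\Omega|/2$. Suppose that $\Delta$ has $k$ corners and $l$ sides. A corner lying on $d$ sides of $\Delta$ contributes at least $(d-1)/2$ to $w(\Delta)$. Therefore
\begin{equation}\label{kl}
l-k/2\ \le\ w(\Delta)\ \le\ |\Omega|/2.
\end{equation}
Equality holds on the left exactly when all sides that meet $\Delta$ without belonging to it have label $2$.

\medskip\noindent\emph{Case 1: $l\ge2$.} If $|\Omega|=1$, then \eqref{kl} shows that $\Delta$ is a path of two sides. If $|\Omega|=2$, then $\Delta$ has a symmetry fixing no corner, so $k=4$, $l=3$, and $\Delta$ is a path. If $|\Omega|=4$, then $\Delta$ is a connected union of pairs of opposite sides with $l\le4$, so it is a $4$-cycle. In all three cases both inequalities in \eqref{kl} are equalities. Thus all sides outside $\Delta$ have label $2$, we have $|G|=8(g-1)$, and $g$ is generic. After renumbering the walls we are in one of the following situations.
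\begin{itemize}
\item $\Delta=e_{12}\cup e_{23}$ and $W=[p,q,2]$. Here $p\ne q$, because $(13)\notin\Omega$. So $\{p,q\}$ is $\{2,a\}$, $\{3,4\}$ or $\{3,5\}$, and $\Gamma$ is $\Theta(B_a)$, $\Theta(X_6\cup X_8)$ or $\Theta(X_{12}\cup X_{20})$.
\item $\Delta=e_{12}\cup e_{23}\cup e_{34}$, $G=[p,q,p].2$ and $\Gamma=P$. The finite groups of this form have $(p,q)=(2,a)$, $(a,2)$, $(3,3)$ or $(3,4)$. The last gives $g=289=17^2$, which is not generic.
\item $\Delta=e_{12}\cup e_{34}\cup e_{13}\cup e_{24}$, with $n_{12}=n_{34}$ and $n_{13}=n_{24}$. The Coxeter diagram has no cycle, so we may assume $n_{13}=2$. Then $G=[a,2,a].4$ and $\Gamma=Y$.
\end{itemize}

\noindent\emph{Case 2: $l=1$.} In $[3^{1,1,1}]$ every side is preserved by a transposition of the diagram, so this group does not occur. For $W=[p,q,p']$, formula \eqref{w} gives
\begin{gather*}
w(e_{12})=w(e_{34})=\frac12-\frac1q,\qquad w(e_{14})=w(e_{23})=1-\frac1p-\frac1{p'},\\
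w(e_{13})=w(e_{24})=\frac32-\frac1p-\frac1q-\frac1{p'}.
\end{gather*}
For the other four irreducible groups, the resulting pairs $(g,|G|)$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $W$ & $e_{12},\,e_{34}$ & $e_{14},\,e_{23}$ & $e_{13},\,e_{24}$\\
\hline $[3,3,3]$ & $(6,120)$ & $(11,240)$ & $(16,120)$\\
$[4,3,3]$ & $(17,384)$ & $(41,384)$ & $(57,384)$\\
$[3,4,3]$ & $(73,1152)$ & $(97,2304)$ & $(169,1152)$\\
$[5,3,3]$ & $(601,14400)$ & $(1681,14400)$ & $(2281,14400)$\\
\hline
\end{tabular}
\end{center}
In the last column $|G|<\mu_g$. The other entries are in Table A; note that $\rho$ exchanges $e_{12}$ and $e_{34}$ when the diagram is symmetric.

Let $W=[p,3,2]$ with $p=3,4,5$. By Lemmas \ref{chamber}(4) and \ref{full}, $\Delta\not\subset F_4$. So $\Gamma$ is the suspension of the vertices or of the edge midpoints of a regular polyhedron. The edge midpoints of the tetrahedron are excluded, since the transposition $(13)$ preserves $e_{13}$. Those of the cube give $g=11$ and $|G|=96<\mu_{11}$. The remaining cases are in Table A.

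Finally let $W=[a,2,b]$. The sides $e_{12}$ and $e_{34}$ give circles. The other four sides are equivalent under symmetries of $\C$, so we may take $\Delta=e_{14}$. By Lemmas \ref{chamber}(4) and \ref{full} we have $a,b\ge3$. So $\Gamma=K_{a,b}$ and $g=(a-1)(b-1)$. If $a=b$, then $G=[a,2,a].2$. Its order is $\mu_g$ unless $a=42$, and in that case it is smaller. If $a<b$, then $\Omega=1$, and \eqref{kl} gives $1/a+1/b\ge1/2$. So $a=3$ and $b=4,5,6$. For $b=4$ we get $|G|=48<\mu_6$, and the other two graphs are listed.
\end{proof}

\subsection{Some edge lies on at most one mirror}\label{sec:other}

\begin{proposition}\label{other}
If some edge $e$ of $\Gamma$ lies on at most one mirror, then $(G,\Gamma)$ is equivalent to one of the actions on $Q^0$, $Q^+$, $Q^-$ or $Z$ in Table B.
\end{proposition}

\begin{proof}
Let $h$ be a half-edge of $e$, running from a vertex $v$ to the midpoint $m$. Put $K=G_v$ and $\kappa=\kappa(v)$. Lemma \ref{local} applies at both ends of $e$, and shows that each end contributes at least $1/6$ to \eqref{euler}. The whole sum is at most $1/4$, so the two ends lie in one orbit.

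If $K\ne C_{2v}$, then $K$ is transitive on the half-edges at $v$. Since $\Gamma$ is connected, $G$ is then transitive on all vertices and all half-edges. If $K=C_{2v}$, then $\kappa=1/4$, so again there is only one orbit of vertices. In this case there are two orbits of half-edges, with stabilizers of different orders. In both cases every edge is reversed by some element of $G$. In particular $G_e$ has index two in $G_m$.

By \eqref{euler}, $|G|=2(g-1)/\kappa$. If $\kappa=1/4$, then $g$ is generic. If $\kappa=1/6$, then $12(g-1)\ge\mu_g$, so $g\ge8$ and $g\ne11$. Since $16$, $25$, $73$ and $289$ are not generic, we obtain
\begin{equation}\label{orders}
|G|\ge72,\qquad |G|\ne120,\qquad\text{and}\qquad |G|\ne192,\,576,\,2304\ \text{ if }\kappa=1/4.
\end{equation}

If $K\ne C_{2v}$, put $u=v$ and $h^*=h$. If $K=C_{2v}$, let $u$ be the midpoint of the third edge at $v$, which is fixed pointwise by $K$, and put $h^*=h\cup[v,u]$. In this second case $G_u$ contains $C_{2v}$ with index two and reverses its axis, so $G_u$ is $D_{2h}$ or $D_{2d}$.

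The arc $h^*$ is a strict fundamental domain for $G$ on $\Gamma$. The stabilizer of each of its points lies in $G_u$ or in $G_m$. As $\Gamma$ is connected,
$$G=\langle G_u,G_m\rangle.$$
Stabilizers are constant on the interior of $h$ and on $[v,u)$, so we may choose $\C$ to contain $h^*$. Then $\Gamma\cap\C=\Omega h^*$. Using $\Omega\cong G/W$ and Lemma \ref{chamber}(1), we get:
\begin{quote}
$(*)$\quad $\Omega$ is generated by $\Omega_u$ and $\Omega_m$, and every wall is an $\Omega$-translate of a wall through $u$ or $m$.
\end{quote}
We now go through the cases of Lemma \ref{local}.

\medskip\noindent\emph{Case 1: $K$ is $D_3$, $D_4$, $T$, $O$ or $I$.} Choose $\sigma\in G_m\setminus G_e$. Then $G=\langle K,\sigma\rangle$, so $\sigma$ reverses orientation. The rotation group $G_e$ fixes a plane $L\subset\R^4$ containing $e$. The element $\sigma$ acts on $L$ as a reflection, and hence on $L^\perp$ as a rotation.

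Now $K$ is the rotation subgroup of a reflection group fixing $v$, in which every rotation axis lies on a mirror. So there is a reflection $\tau$ that fixes $L$ pointwise and normalizes $K$. It satisfies $\tau\sigma\tau=\sigma^{-1}$. Thus $\tau$ normalizes $G$ and preserves $\Gamma=Gh$. By Lemma \ref{full}, $\tau\in G_v=K$, which is impossible.

\medskip\noindent\emph{Case 2: $K=T_h$.} Three mutually perpendicular walls pass through $v$, and $\Omega_v$ permutes them cyclically. If there is no other wall, then $|G|\le48$ by Lemma \ref{chamber}(2). A fourth wall has the same label with each of the three, so $W$ is $[2,2,2]$ or $[3^{1,1,1}]$. As $\Omega$ contains no transposition, it has order $3$ or $12$ in the first case and order $3$ in the second. So $|G|$ is $48$, $192$ or $576$. All these values contradict \eqref{orders}.

\medskip\noindent\emph{Case 3: $K=D_{2d}$ and $G_e$ is generated by a half-turn $\rho$.} The interior of $h$ lies in the interior of $\C$, so $\rho\in\Omega$. Thus $\Omega_v=\langle\rho\rangle$, and $\rho$ exchanges the two perpendicular walls $s,s'$ through $v$. The group $G_m$ has order four and contains $\rho$.

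Suppose that $G_m$ contains a reflection. Then exactly one wall $t$ passes through $m$, and $\rho$ fixes it. By $(*)$, $\Omega=\langle\rho\rangle$ and the walls are $s,s',t$. The wall $t$ has the same label with $s$ and $s'$, so $W$ is $[2,2]$ or $[3,3]$. Then $|G|\le48$, contrary to \eqref{orders}.

Hence $\Omega=G_m$ has order four, and by $(*)$ it is transitive on the walls. Two walls would give $|G|=16$, so there are four. The Coxeter diagram is a vertex-transitive forest, so $W=[a,2,a]$, and $a\ge3$ by \eqref{orders}. A cyclic group of four symmetries of this diagram has $(12)(34)$ as its only involution. But $\rho$ exchanges two walls with label $2$. So $\Omega=V$, and we may number the walls so that $\rho=(14)(23)$. Then $h$ runs along $\mathrm{Fix}(\rho)$ from the boundary of $\C$ to the fixed point of $V$. Therefore $\Gamma=Z$.

\medskip\noindent\emph{Case 4: $G_e$ is generated by a reflection $s$.} Then $s$ is a wall containing $h^*$. The group $G_m$ has order four and contains $s$, so one of the following holds:
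\begin{itemize}
\item[(i)] $G_m=\langle s,t\rangle$, where $t$ is a wall perpendicular to $s$, and $\Omega_m=1$;
\item[(ii)] $G_m=\langle s,\sigma\rangle=C_{2h}$, where $\Omega_m=\langle\sigma\rangle$ and $\sigma$ is a half-turn preserving the wall $s$.
\end{itemize}
If $G_u$ is $C_{3h}$, $C_{4h}$ or $D_{2h}$, then $G_u$ and $G_m$ are both abelian. So $s$ is central in $G$ and fixes $\Gamma=Gh^*$ pointwise, which is impossible.

Suppose $G_u=C_{nv}$ with $n=3$ or $4$. Then $\Omega_u=1$, and two walls $s,s'$ with label $n$ pass through $u$. We apply $(*)$. In case (i), $G=W$ has the walls $s,s',t$, so $G=[n,k]$ for some $k$. Its order is at most $48$ or equal to $120$. In case (ii), $|\Omega|=2$ and the walls are $s$, $s'$, $\sigma s'\sigma$. So $W$ is dihedral of order $2n$ or is $[3,3]$, and $|G|\le48$. Both cases contradict \eqref{orders}.

It remains to treat $G_u=D_{2d}$, where $\kappa=1/4$. Now $\Omega_u$ is generated by a half-turn $\rho$ exchanging the two perpendicular walls $s,s'$ through $u$.

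In case (ii), $\Omega=\langle\rho,\sigma\rangle$ is transitive on the walls, by $(*)$. If there were four walls, $\sigma$ would be a transposition. If there are three, all labels equal $2$, and $|G|\le48$. If there are two, then $\sigma$ fixes both normals and is $-1$ on their orthogonal complement. So it commutes with $\rho$, and $|G|\le16$. Thus (ii) does not occur.

In case (i), $\Omega=\langle\rho\rangle$ and the walls are $s$, $s'$, $t$ and $t'=\rho t\rho$. If they are not distinct, then $t=s'$ or $t=t'$; all labels are then $2$ and $|G|\le16$. So they are distinct, and we put $(s_1,s_2,s_3,s_4)=(s,t',t,s')$. Then $\rho=(14)(23)$, $n_{14}=n_{13}=n_{24}=2$ and $n_{12}=n_{34}$. Hence $G=[p,q,p].2$. By \eqref{orders} it is not $[3,4,3].2$, so it is one of the groups in Table B.

The stabilizers show that $u$ is the midpoint of $e_{14}$, that $v$ and $m$ are interior points of $e_{14}$ and $e_{13}$, and that $h$ runs through the interior of $F_1$. So $\Gamma\cap\C=h\cup[v,\rho v]\cup\rho h$, and $\Gamma$ is $Q^0$, $Q^+$ or $Q^-$.
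\end{proof}

Propositions \ref{sides} and \ref{other} complete the proof of Theorem \ref{list}.

\subsection{Maximum orders}

\begin{proposition}\label{two}
We have $M_2=M_2^-=12$. Up to equivalence there are four actions of genus $2$ and order $12$, and three of them are reversing. All four act on $\Theta(X)$, where $X$ consists of three equally spaced points on a great circle, and they are abstractly equivalent.
\end{proposition}

\begin{proof}
The graphs of genus two are the theta graph, the figure eight and the dumbbell. Their automorphism groups, acting on half-edges, have orders $12$, $8$ and $8$. So $|G|\le12$. If $|G|=12$, then $\Gamma$ is a theta graph and $G=\mathrm{Sym}(3)\times\langle z\rangle$. Here $\mathrm{Sym}(3)$ fixes the vertices and $z$ reverses each edge.

An element of order three is a rotation whose fixed plane $L$ contains the vertices. The midpoints of the edges project onto a spanning set of $L^\perp$, so $z$ is the identity on $L^\perp$. On $L$ it is a reflection or $-1$. A transposition $\tau$ is a reflection on $L^\perp$, and on $L$ it is a reflection or the identity. This gives four possibilities, distinguished by $\det\tau$ and $\det z$. Each of them occurs on $\Theta(X)$ with $X\subset L^\perp$.

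Let $e$ be the edge fixed by $\tau$. Its interior misses $L$. If $\tau$ is a reflection on $L$, then $e$ is half of the great circle fixed by $\tau$, so $\Gamma=\Theta(X)$. Otherwise $e$ is a proper arc in a hemisphere bounded by the circle $L\cap S^3$. The involution $z$ acts on this disc as a reflection or a half-turn, and it reverses $e$. So some homeomorphism of the disc commuting with $z$ takes $e$ to a diameter. Applying it in all the hemispheres bounded by $L\cap S^3$ gives an equivalence with the action on $\Theta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
We have $M_g^-=\mu_g$ by Theorem \ref{list} and Proposition \ref{two}. Comparison with Theorem \ref{known}(1) gives $m_g<\mu_g$, except that
$$m_2=\mu_2=12,\quad m_{25}=\mu_{25}=288,\quad m_{121}=1440>\mu_{121},\quad m_{241}=2880>\mu_{241}.$$
This yields the table. The assertion about unknotted graphs follows from Theorem \ref{known}(2) and Proposition \ref{unknotted} below.
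\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The conjecture concerns $g=8$ and the generic $g\ne241$. For $g=8$ it predicts $60$, which is correct. For a generic prime $g$ we have $8(g-1)>4(g+1)$. For $g=pq$ with $p,q\ge2$,
$$8(g-1)-4(p+1)(q+1)=4\big((p-1)(q-1)-4\big).$$
This vanishes for $g=10$. It is positive for $g>10$, because $(p-1)(q-1)\ge g/2-1$.
\end{proof}

\section{Abstract and spatial MS graphs}

\subsection{Distinguishing the graphs}

We return to Example \ref{PQ}, with $G=[p,q,p].2$ as in Table B. Let $D$ be the closed part of $F_1$ that $\alpha$ cuts off at the corner $v_2$. The dihedral group $\langle s_3,s_4\rangle$ has order $2p$ and commutes with $s_1$. So $B=\langle s_3,s_4\rangle D$ is a disc in the mirror of $s_1$. Its boundary $c=\langle s_3,s_4\rangle\alpha$ is a cycle of length $p$ in $Q$. We call the $G$-translates of $c$ \emph{rings}.

Let $\Lambda=We_{14}$, with all translates of $v_2$ and $v_3$ taken as vertices. It is a subcomplex of the triangulation of $S^3$ by chambers, so it is a simple bipartite graph. There is one ring around each vertex of $\Lambda$. Abstractly, $Q^\pm$ is obtained from $\Lambda$ by replacing each vertex with its ring. The graph $Q^0$ is obtained by then contracting the edges of $\Lambda$. In particular these graphs have double edges if and only if $p=2$.

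\begin{lemma}\label{link}
The actions on $Q^+$ and $Q^-$ are abstractly equivalent, but the pairs $(S^3,Q^+)$ and $(S^3,Q^-)$ are not homeomorphic.
\end{lemma}

\begin{proof}
In both graphs the fundamental arc consists of $\alpha$ and half of $[x,\rho x]$, and corresponding points have the same stabilizers. This gives the abstract equivalence.

Next we show that the rings are determined by the abstract graph. A cycle that is not a ring projects to a closed trail in $\Lambda$. So it uses at least four edges of $\Lambda$, separated by edges of rings, and has length at least $8$. If $p\le7$, the rings are therefore the cycles of length less than $8$. If $p\ge8$, then $W=[p,2,p]$ and $Q^0$ is the product of two $p$-cycles. The $8$-cycles of $Q^\pm$ other than rings then correspond to the squares of this grid. So an edge of $\Lambda$ lies on four $8$-cycles, while an edge of a ring lies on at most three.

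In $Q^-$ we have $D\cap\rho D=\emptyset$. Moreover, the stabilizer in $W$ of any point of $D$ lies in $\langle s_1,s_3,s_4\rangle$, which preserves $B$. Hence distinct translates of $B$ are disjoint, and the rings form a trivial link.

In $Q^+$ we have $D\cap\rho\alpha=\{\rho x\}$. So a point of $B\cap\rho c$ has the form $\gamma\rho x=\gamma'\rho x$, with $\gamma\in\langle s_3,s_4\rangle$ and $\gamma'\in\langle s_1,s_2\rangle$. The stabilizer of $\rho x$ in $W$ is $\langle s_1,s_4\rangle$, so
$$\gamma'\in\langle s_1,s_3,s_4\rangle\cap\langle s_1,s_2\rangle=\langle s_1\rangle.$$
Thus $\rho c$ meets $B$ only in the interior point $\rho x$. Near this point $\rho c$ is $\rho\alpha\cup s_1\rho\alpha$, which crosses the mirror of $s_1$. So the rings $c$ and $\rho c$ have linking number $\pm1$.

A homeomorphism of the pairs would take rings to rings, so there is none.
\end{proof}

\begin{proposition}\label{unknotted}
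All graphs in Theorem \ref{list} and Proposition \ref{two} are unknotted.
\end{proposition}

\begin{proof}
The exterior of a suspension is the product of a bordered surface and an interval, and so is a handlebody. The tetrahedron $\C$ is the join of any two opposite sides. So the exterior of $E_{ij}$ is a regular neighbourhood of the orbit of the opposite side.

For the same reason, the exterior of $W(e_{12}\cup e_{34})$ is the product of a closed surface and an interval. The remaining sides in $P$ and $Y$ are vertical arcs in this product. So the exteriors of $P$ and $Y$ are also products of a bordered surface and an interval.

The graph $Z$ cuts the Clifford torus into discs, so its exterior consists of two solid tori joined by $1$-handles. The union of $Q^0$ with the discs $GB$ collapses to $\Lambda=E_{14}$. Hence the exterior of $Q^0$ is obtained from that of $E_{14}$ by attaching $1$-handles. Finally, contracting the translates of $[x,\rho x]$ turns $Q^\pm$ into $Q^0$ and does not change the exterior.
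\end{proof}

\subsection{Detailed classification}

\begin{proof}[Proof of Theorem \ref{count}]
The case $g=2$ is Proposition \ref{two}. For $g=121$ and $241$, all MS actions preserve orientation, and Theorem \ref{known}(2) applies. For $g=25$ there is one orientation-preserving MS action, on a cubic graph, and one reversing MS action, on $K_{6,6}$. For every other $g$ we have $m_g<M_g^-$, so the MS actions are those of Theorem \ref{list}. Part (3) now follows from Proposition \ref{unknotted} and Theorem \ref{known}(2).

In Table A, graphs of the same genus have different vertex degrees. This gives the upper half of the table in (1).

Let $g$ be generic. The graph $K_{3,6}$ is the only one in Table B that is not regular. The suspensions and the graphs $P$ and $Y$ have degrees
$$g+1,\qquad \frac{g+3}{2},\qquad \sqrt{g-1}+2,\qquad \sqrt{\frac{g-1}{2}}+2,\qquad\text{and }8\text{ (for }g=31).$$
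For a fixed $g\ge10$ these numbers are distinct and greater than $4$. Among the graphs of degree $3$ or $4$, those coming from $[2,a,2]$ have double edges and the others do not. Also, at most one of the conditions $g=a^2+1$, $g=2a^2+1$, $g=31$ holds for a given $g$. So two different entries of Table B can have homeomorphic graphs only in the following cases.
\begin{itemize}
\item They are $Q^+$ and $Q^-$ for the same group. By Lemma \ref{link} they are different spatial graphs with abstractly equivalent actions.
\item They are the two suspensions of genus $13$, or the two of genus $31$. These are the same spatial graph, since a homeomorphism of $S^2$ carries any $g+1$ points to any other $g+1$ points. The groups are not isomorphic. Indeed $[g-1,2,2]$ has an element of order $g-1$, while $[4,3,2]\cong\mathrm{Sym}(4)\times\Z_2^2$ has none of order $12$ and $[5,3,2]\cong\mathrm{Alt}(5)\times\Z_2^2$ has none of order $30$.
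\end{itemize}
This proves (2). It also gives the contribution of each line of Table B to the numbers of abstract graphs, spatial graphs and actions. The first line and the line with $K_{3,6}$ each contribute $(1,1,1)$. Each line containing $P$ contributes $(3,4,4)$. The line with $Y$ and $Z$ contributes $(2,2,2)$, and each of the two extra suspensions contributes $(0,0,1)$. Adding these gives the lower half of the table in (1).
\end{proof}

\begin{thebibliography}{WWZZ2}

\bibitem[Co]{Co} H. S. M. Coxeter, \emph{Regular skew polyhedra in three and four dimensions, and their topological analogues}, Proc. London Math. Soc. (2) 43 (1937), 33--62.

\bibitem[DL]{DL} J. Dinkelbach, B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009), 1129--1173.

\bibitem[H]{H} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

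\bibitem[KY]{KY} N. Kapouleas, S.-D. Yang, \emph{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. 132 (2010), 257--295.

\bibitem[WWZ]{WWZ} C. Wang, S. Wang, Y. Zhang, \emph{Maximum orders of extendable actions on surfaces}, Acta Math. Sin. (Engl. Ser.) 32 (2016), 54--68.

\bibitem[WWZZ1]{WWZZ1} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, \emph{Embedding surfaces into $S^3$ with maximum symmetry}, Groups Geom. Dyn. 9 (2015), 1001--1045.

\bibitem[WWZZ2]{WWZZ2} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, \emph{Graphs in the 3-sphere with maximum symmetry}, Discrete Comput. Geom. 59 (2018), 331--362. Statement numbers refer to arXiv:1510.00822.

\bibitem[Z1]{Z1} B. Zimmermann, \emph{On large groups of symmetries of finite graphs embedded in spheres}, J. Knot Theory Ramifications 27 (2018), 1840011.

\bibitem[Z2]{Z2} B. Zimmermann, \emph{On large orientation-reversing finite group-actions on 3-manifolds and equivariant Heegaard decompositions}, arXiv:1903.03351.

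\end{thebibliography}

\end{document}
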